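\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Graphs and digraphs with $k$ negative eigenvalues:\\ the maximum order and a subexponential bound on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wissing and van Dam classified the digraphs whose Hermitian adjacency matrix has one negative eigenvalue, and deduced that certain digraphs are determined by their spectrum. We consider an arbitrary number $k$ of negative eigenvalues. It is shown that a reduced graph with $k$ negative eigenvalues has at most $2^{k+1}-2$ vertices. This is best possible for every $k$, and proves a conjecture of Mohammadian. For reduced digraphs, the maximum order is $c\,4^k-5/3$ for a constant $c$ and all large $k$. The latter result rests on a bound of independent interest: the rank and the chromatic number of a digraph with $k$ negative eigenvalues are at most $2^{O(\sqrt{k}\log^2k)}$. It follows that for large fixed $k$, almost no such digraph is determined by its spectrum, even up to switching. We also prove Mohar's conjecture that only finitely many complete bipartite graphs are determined by their Hermitian spectrum.

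\medskip\noindent\textit{Keywords:} Hermitian adjacency matrix, Inertia, Reduced graphs, Rank, Spectral characterization of digraphs
\end{abstract}

\section{Introduction}

How much of the structure of a graph is fixed by its eigenvalues is one of the oldest questions of algebraic graph theory; see \cite{vDH} for a survey and \cite{KK,Xiang} for recent progress. For digraphs, the question is commonly posed for the Hermitian adjacency matrix of Liu and Li \cite{LL} and Guo and Mohar \cite{GM}.

A successful approach has been to read off a simple parameter from the spectrum, and to classify all digraphs that share it. Mohar \cite{Mohar} did so for rank $2$, and Wang, Yuan and Li \cite{WYL} for rank $3$. Wissing and van Dam \cite{WvD} used the number of negative eigenvalues instead. This number does not change when a vertex is duplicated, so it suffices to study \textit{reduced} digraphs, which have neither twins nor isolated vertices. They proved that only four reduced digraphs of rank larger than $2$ have one negative eigenvalue, none with more than four vertices. One of these is the negative tetrahedron, from which they obtained infinitely many connected digraphs that are determined up to isomorphism by their spectrum.

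One is led to ask how large a reduced digraph with $k$ negative eigenvalues can be, and how many positive eigenvalues it can have. For undirected graphs, these questions go back to Torga\v{s}ev \cite{Tor}, who showed in 1985 that both numbers are bounded in terms of $k$. Ramsey's theorem gives the bound $2^{O(k^2)}$ for the order and $4^k$ for the rank. Mohammadian \cite{Moh} conjectured that the maximum order is $2^{k+1}-2$. For the rank, examples of size quadratic in $k$ are known; see Akbari, Elphick, Kumar, Pragada and Tang \cite{AEKPT} for an account of this problem. We know of no earlier subexponential upper bound.

We obtain three main results. Theorem \ref{thm:graphs} proves Mohammadian's conjecture for every $k$. Theorem \ref{thm:indep} states that a digraph with $k$ negative eigenvalues has an independent set that contains a $2^{-O(\sqrt k\log^2k)}$ fraction of its vertices. Consequently, its rank and its chromatic number are at most $2^{O(\sqrt k\log^2k)}$. Theorem \ref{thm:digraphs} shows that the maximum order of a reduced digraph with $k$ negative eigenvalues equals $c\,4^k-5/3$ for all large $k$. We do not determine the constant $c$, beyond $c\geq 23/12$, and we do not decide whether the rank is polynomial in $k$. In the last section we return to spectral determination, and settle a conjecture of Mohar that is quoted in \cite{WvD}.

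Several ideas are borrowed from work in which the rank is the given parameter. Deleting a small set of vertices and merging the twins that appear is the strategy of Kotlov and Lov\'asz \cite{KL}, to whom the extremal graphs are also due. Lovett \cite{Lov} bounded the chromatic number of a graph of rank $r$ by $2^{O(\sqrt r\log r)}$, and Sudakov and Tomon \cite{ST} improved this to $2^{O(\sqrt r)}$. Our Lemma \ref{lem:rect} adapts Rothvoss's proof \cite{Rot} of Lovett's theorem. Up to logarithmic factors in the exponent, we thus find that the rank in these bounds may be replaced by the number of negative eigenvalues.

\section{Preliminaries}

\subsection{Terminology and notation}

Digraphs are finite and have no loops. The \textit{Hermitian} $H=H(D)$ of a digraph $D$ on the vertex set $V$ has $H_{uv}=1$ if both $(u,v)$ and $(v,u)$ are arcs, $H_{uv}=i$ if only $(u,v)$ is, $H_{uv}=-i$ if only $(v,u)$ is, and $H_{uv}=0$ otherwise. Thus, Hermitians of digraphs are precisely the Hermitian matrices with zero diagonal and entries in
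\[\A=\{0,1,i,-i\}.\]
A \textit{graph} is a digraph for which all entries are $0$ or $1$. The rank and the spectrum of $D$ are those of $H$, and $\nu(D)$ is the number of negative eigenvalues, with multiplicity. Vertices $u,v$ are \textit{adjacent} if $H_{uv}\neq0$; independent sets and the chromatic number refer to this relation. The subdigraph induced on $B$ is $D[B]$, and $D-T=D[V\setminus T]$.

We write $e_u$ for the standard basis vectors and $h_u=He_u$ for the columns of $H$. The number of positions in which $h_u$ and $h_v$ differ is denoted $d(u,v)$. Logarithms are to base $2$.

Two digraphs are \textit{switching equivalent} if, after relabeling, the Hermitian of one is $S^{-1}HS$ or its transpose, where $H$ is the Hermitian of the other and $S$ is diagonal with diagonal entries in $\{\pm1,\pm i\}$. Following \cite{WvD}, a digraph is \textit{strongly} determined by its Hermitian spectrum (SHDS) if all digraphs with this spectrum are isomorphic, and \textit{weakly} determined (WHDS) if they are all switching equivalent.

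\subsection{Known results}

By eigenvalue interlacing, deleting a vertex lowers $\nu$ by $0$ or $1$. We need the following standard refinement. A subspace $U\subseteq\mathbb{C}^V$ is called \textit{nonpositive} if $z^*Hz\leq0$ for all $z\in U$.

\begin{lemma}\label{lem:inertia}
Let $U$ be a nonpositive subspace. Then $\dim HU\leq\nu(D)$. If all vectors in $HU$ vanish on $B\subseteq V$, then $\nu(D[B])\leq\nu(D)-\dim HU$.
\end{lemma}
\begin{proof}
The space $U+\ker H$ is nonpositive, so it meets the span of the eigenvectors with positive eigenvalues trivially. Its dimension, which is $\dim HU+\dim\ker H$, is therefore at most $\nu(D)+\dim\ker H$.

For the second claim, let $W$ be a negative definite subspace of dimension $\nu(D[B])$ whose vectors are supported on $B$. Then $w^*Hz=0$ for $w\in W$ and $z\in U$, so $U+W$ is nonpositive. If $w\in W$ and $Hw\in HU$, then $w^*Hw=0$ and hence $w=0$. Thus $\dim H(U+W)=\dim HU+\dim W$, and the first claim applies.
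\end{proof}

The next theorem is used in Section \ref{sec:digraphs}.

\begin{theorem}[Erd\H{o}s \cite{Erd}]\label{thm:erdos}
Fix $m\geq2$. If $M$ is sufficiently large, then every $m$-uniform hypergraph with $M$ vertices and at least $M^{m-1/2^{m-1}}$ edges contains a complete $m$-partite hypergraph with parts of size $2$.
\end{theorem}

\subsection{Twins}

Two vertices are \textit{twins} if their columns are equal; twins are not adjacent. A digraph is \textit{reduced} if its columns are distinct and nonzero. If a column of $H$ is a linear combination of the other columns, then $H$ is congruent to the matrix in which that row and column are replaced by zeros. Deleting the corresponding vertex then changes neither the rank nor $\nu$. In particular, this holds for twins and for isolated vertices.

Our recursions are simpler if one isolated vertex is kept.

\begin{definition}
A digraph is \textit{pointed} if it consists of a reduced digraph (possibly without vertices) and one isolated vertex, which is denoted $o$. We write $N_g(k)$ and $N_d(k)$ for the supremum of the orders of the pointed graphs and the pointed digraphs, respectively, with $\nu\leq k$.
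\end{definition}

Since $\Tr H=0$, we have $N_g(0)=N_d(0)=1$. If a digraph has an isolated vertex, then choosing one vertex from each twin class gives a pointed digraph. Hence, if it has $\nu\leq k$, then it has at most $N_d(k)$ twin classes, or at most $N_g(k)$ if it is a graph.

\section{Adding and removing a negative eigenvalue}

We begin with the constructions that will turn out to be optimal. The one for graphs is from \cite{KL}.

\begin{lemma}\label{lem:lower}
For $k\geq1$ we have $N_g(k)\geq 2N_g(k-1)+1$ and $N_d(k)\geq4N_d(k-1)+2$. Moreover, $N_d(1)\geq7$.
\end{lemma}
\begin{proof}
Take a pointed digraph with $\nu\leq k-1$. Replace every vertex $w$, including $o$, by four twins $w_c$, $c\in\A$. Add a vertex $u$ with $H_{uw_c}=c$ for all $w$ and $c$. The result has $\nu\leq k$. It is pointed: $o_0$ is isolated, the new twins are distinguished by $u$, and $h_u$ is the only column that is not constant on $\{o_c:c\in\A\}$. Starting from a graph and using only $c\in\{0,1\}$ gives the first inequality.

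For the second, add one more vertex $u'$ with $H_{u'w_c}=c$ and $H_{uu'}=i$. The digraph remains pointed, and $\nu$ does not change because $h_{u'}=h_u+ih_{o_1}$.

Finally, let $C$ be the Hermitian of the directed triangle. Then $\left[\begin{smallmatrix}C&-C\\-C&C\end{smallmatrix}\right]$ is the Hermitian of a reduced digraph on six vertices. It has rank $2$, and hence one negative eigenvalue.
\end{proof}

To reverse these constructions, we must find a substitute for the added vertices in an arbitrary digraph.

\begin{definition}\label{def:min}
Let $D$ be a pointed digraph with at least two vertices. A vector $z\in\mathbb{C}^V$ is \textit{admissible} if $z^*Hz\leq0$ and $Hz\neq0$. It is \textit{minimal} if, among admissible vectors, the support of $Hz$ has the smallest size. For a minimal vector $z$, we write $\zeta=Hz$, we let $T$ be the support of $\zeta$, and we put $t=|T|$.
\end{definition}

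Nonzero multiples of minimal vectors are minimal. Part (i) below shows that minimal vectors exist.

\begin{lemma}\label{lem:min}
Let $D$ be as in Definition \ref{def:min}, with $\nu(D)\leq k$.
\begin{enumerate}
\item[(i)] If $u\neq v$, then $e_u-e_v$ is admissible. Hence $d(u,v)\geq t$.
\item[(ii)] If $y$ is admissible and $T'$ is the support of $Hy$, then $D-T'$ contains $o$ and has at most $N_d(k-1)$ twin classes, or at most $N_g(k-1)$ if $D$ is a graph.
\item[(iii)] If $w\neq w'$ are twins in $D-T$, then $h_w-h_{w'}$ is a nonzero multiple of $\zeta$. Hence the twin classes of $D-T$ have at most four vertices, or at most two if $D$ is a graph.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $(e_u-e_v)^*H(e_u-e_v)=-2\re H_{uv}\leq0$, and $h_u\neq h_v$.

(ii) Row $o$ of $H$ is zero, and $\nu(D-T')\leq k-1$ by Lemma \ref{lem:inertia}.

(iii) Put $y=e_w-e_{w'}$. Then $Hy$ is nonzero and supported in $T$. Moreover $y^*Hz=0$, because $w,w'\notin T$. So $y$ and $z$ span a nonpositive subspace. Choose $\gamma$ such that $H(y-\gamma z)$ vanishes at some vertex of $T$. By minimality, it vanishes everywhere. It follows that the vertices of one class have pairwise different entries in the row of any $x\in T$.
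\end{proof}

\section{The maximum order of a reduced graph}

\begin{theorem}\label{thm:graphs}
A reduced graph with $k$ negative eigenvalues has at most $2^{k+1}-2$ vertices. For every $k\geq 1$, this bound is attained.
\end{theorem}

By Lemma \ref{lem:lower}, it suffices to prove $N_g(k)\leq2N_g(k-1)+1$, for then $N_g(k)=2^{k+1}-1$. We argue by contradiction. In this section, $G$ is a pointed graph with $\nu(G)\leq k$ and order
\begin{equation}\label{eq:assume}
N\geq2N'+2,\qquad\text{where }N'=N_g(k-1),
\end{equation}
and $z,\zeta,T,t$ are as in Definition \ref{def:min}. We view the columns as a binary code, to which we apply Plotkin's averaging argument \cite{Plo} twice. The first application shows that adjacent vertices do not attain the minimum distance.

\begin{lemma}\label{lem:adjacent}
We have $t<N/2$. Adjacent vertices $u,v$ satisfy $d(u,v)\geq t+1$, and if $t\geq3$, then they satisfy $d(u,v)\geq t+2$.
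\end{lemma}
\begin{proof}
The sum of $d(u,v)$ over all unordered pairs is $\sum_{v\neq o}\deg(v)(N-\deg(v))\leq(N-1)N^2/4$. So the average distance is at most $N/2$, and $t\leq N/2$.

Let $u,v$ be adjacent, let $y=e_u-e_v$, and let $T'$ be the support of $Hy$, so that $|T'|=d(u,v)$. If $G-T'$ has no twins, then Lemma \ref{lem:min}(ii) and \eqref{eq:assume} give $|T'|\geq N-N'\geq N/2+1$.

Suppose instead that $w\neq w'$ are twins in $G-T'$, and put $y'=e_w-e_{w'}$. Then $y'^*Hy'=y'^*Hy=0$, so $(y\pm y')^*H(y\pm y')=-2$ and both $y+y'$ and $y-y'$ are admissible. The vector $Hy'$ is supported on at least $t$ vertices, all in $T'$. At these vertices, both $Hy$ and $Hy'$ have entries $\pm1$. For one choice of sign, at least $t/2$ entries cancel in $H(y\pm y')$. Thus $|T'|-t/2\geq t$.

In either case,
\[d(u,v)\geq\min\{3t/2,\;N/2+1\}>t.\]
As $G$ has an edge, the average distance exceeds $t$, and so $t<N/2$. If $t\geq3$, then both terms in the minimum are at least $t+3/2$.
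\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
By Lemma \ref{lem:min}, the twin classes of $G-T$ are $p$ pairs and $s$ single vertices, with
\[N=2p+s+t,\qquad p+s\leq N'.\]
If $p=0$, then $N\leq N'+t<N'+N/2$, contrary to \eqref{eq:assume}. So $p\geq1$. Moreover, $N\leq2N'+t-s$, and \eqref{eq:assume} gives
\begin{equation}\label{eq:ts}
t\geq s+2.
\end{equation}

By Lemma \ref{lem:min}(iii), we may scale $z$ such that $\zeta$ has entries $\pm1$ on $T$, and every pair can be written as $\{w,w'\}$ with $h_{w'}-h_w=\zeta$. We choose the sign such that $T^+=\{x\in T:\zeta_x=1\}$ has size $a\geq t/2$. Every $x\in T^+$ is adjacent to $w'$ and not to $w$. Hence the columns of two vertices of $T^+$ can differ only at vertices of $T$ and at single vertices other than $o$. Let $L$ be the number of these positions. There are two cases.
\begin{enumerate}
\item[(A)] If $o$ is single, then $L=s+t-1$.
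\item[(B)] If $o$ lies in a pair, then $L=s+t$. In this case $\zeta$ or $-\zeta$ is a column of $H$, so $a=t$.
\end{enumerate}

Suppose that $t=2$. Then $s=0$ by \eqref{eq:ts}, and we are in case (B). The columns of the two vertices of $T$ differ only on $T$, and hence in both of these positions. So the two vertices are adjacent and have distance $t$, which contradicts Lemma \ref{lem:adjacent}. Therefore $t\geq3$ and $a\geq2$.

Let $m_v$ be the number of neighbors of $v$ in $T^+$. The sum of the distances over all pairs in $T^+$ equals the sum of $m_v(a-m_v)$ over the $L$ positions $v$. By Lemma \ref{lem:adjacent}, each edge inside $T^+$ contributes at least $t+2$, so this sum is at least
\[\binom a2t+\sum_{v\in T^+}m_v.\]
For $v\in T^+$ we have $m_v(a-m_v)-m_v\leq(a-1)^2/4$, and for the other $L-a$ positions we have $m_v(a-m_v)\leq a^2/4$. Hence
\[\binom a2t\leq\frac{a(a-1)^2}4+\frac{(L-a)a^2}4,\qquad\text{that is,}\qquad L\geq2t+2-\frac{2t+1}a.\]
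In case (A), we have $(2t+1)/a\leq4+1/a\leq9/2$, and we obtain $t-s\leq3/2$. In case (B), we obtain $t-s\leq1/t$. Both contradict \eqref{eq:ts}.
\end{proof}

\section{Independent sets, rank and chromatic number}

The main result of this section does not require the digraph to be reduced.

\begin{theorem}\label{thm:indep}
There is an absolute constant $C$ with the following property. For $k\geq1$, put
\[\eta(k)=2^{-C\sqrt k\,\log^2(2k)}.\]
Then every digraph of order $n$ with at most $k$ negative eigenvalues has an independent set of size at least $\eta(k)n$.
\end{theorem}

We first find a large submatrix that is almost constant. The bound on $\nu$ suffices for this because $\Tr H=0$, so that the negative eigenvalues control the sum of the positive ones.

\begin{lemma}\label{lem:rect}
Let $k\geq1$ and $\varepsilon=1/(8k)$. There is a number $\delta=2^{-O(\sqrt k\log(2k))}$, depending only on $k$, such that the following holds. If $D$ has order $n\geq1$ and $\nu(D)\leq k$, then there are $c\in\A$ and sets $X,Y\subseteq V$, each of size at least $\delta n$, such that $H_{xy}\neq c$ for at most $\varepsilon|X||Y|$ pairs $(x,y)\in X\times Y$.
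\end{lemma}
\begin{proof}
Write $H=\sum_j\lambda_j\varphi_j\varphi_j^*$ with orthonormal eigenvectors $\varphi_j$. By $\Tr H=0$ and the Cauchy--Schwarz inequality,
\[\sum_j|\lambda_j|=2\sum_{\lambda_j<0}|\lambda_j|\leq2\sqrt{k\Tr H^2}\leq2\sqrt k\,n.\]
Put $\gamma=4\sqrt k$. The set $W$ of vertices $u$ with $\sum_j|\lambda_j||\varphi_j(u)|^2\leq\gamma$ then has size at least $n/2$.

If $H$ has at most $\varepsilon|W|^2$ nonzero entries on $W\times W$, take $X=Y=W$ and $c=0$. Otherwise, some $c\in\{1,i,-i\}$ occurs at least $\varepsilon|W|^2/3$ times. Call $(u,v)\in W\times W$ \textit{good} if $H_{uv}=c$, and \textit{bad} otherwise. For $u,v\in W$, define
\[p_u=\big(\bar c\,|\lambda_j|^{1/2}\varphi_j(u)\big)_j,\qquad q_v=\big(\operatorname{sgn}(\lambda_j)|\lambda_j|^{1/2}\varphi_j(v)\big)_j,\]
regarded as vectors in $\mathbb{R}^{2n}$. Their inner product is $\re(\bar cH_{uv})$, which is $1$ for good pairs and at most $0$ for bad pairs. Their squared lengths are at most $\gamma$. Using one extra coordinate for the $p_u$ and another for the $q_v$, we make all squared lengths equal to $\gamma$.

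Let $g$ be a standard Gaussian vector. The probability that $\langle g,p_u\rangle$ and $\langle g,q_v\rangle$ are both positive is
\[\frac14+\frac1{2\pi}\arcsin\frac{\langle p_u,q_v\rangle}{\gamma}.\]
This is at least $\frac14(1+\frac1{2\gamma})$ for good pairs and at most $\frac14$ for bad pairs. Let $m$ be the least integer with $(1+\frac1{2\gamma})^m\geq6/\varepsilon^2$, so that $m=O(\sqrt k\log(2k))$. Take $m$ independent copies of $g$. Let $X$ consist of the $u\in W$ for which $p_u$ has positive inner product with all of them, and define $Y$ in the same way from the $q_v$.

Let $Z_1$ and $Z_0$ be the numbers of good and bad pairs in $X\times Y$. Then
\[\mathbb{E}\,[Z_1-Z_0/\varepsilon]\geq4^{-m}|W|^2\left(\frac6{\varepsilon^2}\cdot\frac\varepsilon3-\frac1\varepsilon\right)\geq4^{-m}|W|^2.\]
Fix an outcome that attains this bound. It has $Z_0\leq\varepsilon Z_1\leq\varepsilon|X||Y|$ and $|X||Y|\geq4^{-m}|W|^2$. Both sets therefore have size at least $4^{-m}|W|$, and we may take $\delta=4^{-m}/2$.
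\end{proof}

Next, we identify a configuration that forces many negative eigenvalues.

\begin{definition}
A \textit{$j$-system} consists of $j$ pairs $\{u_a,v_a\}$ of adjacent vertices, such that $H$ is constant on $\{u_a,v_a\}\times\{u_b,v_b\}$ whenever $a\neq b$.
\end{definition}

\begin{lemma}\label{lem:system}
If $D$ contains a $j$-system, then $\nu(D)\geq j$.
\end{lemma}
\begin{proof}
The pairs are disjoint, since a vertex in two pairs would give both a zero and a nonzero entry in one block. By interlacing, we may assume that $D$ has no other vertices. Put $z_a=e_{u_a}-e_{v_a}$. Then $Hz_a$ is nonzero and supported in $\{u_a,v_a\}$, and $z_a^*Hz_a\leq0$. So the $z_a$ span a nonpositive subspace $U$ with $\dim HU=j$, and Lemma \ref{lem:inertia} applies.
\end{proof}

The two lemmas are combined by a recursion in the style of Erd\H{o}s and Hajnal \cite{EH}.

\begin{proof}[Proof of Theorem \ref{thm:indep}]
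Let $\varepsilon$ and $\delta$ be as in Lemma \ref{lem:rect}. We prove the following by induction on $\ell\geq 0$, as long as $2^\ell\leq2k$: every digraph of order $n\geq1$ with $\nu\leq k$ contains an independent set of size at least $(\delta/2)^\ell n$, or a $2^\ell$-system. For $\ell=0$, this says that the digraph either has no edges or has an edge.

Suppose that the claim holds for $\ell$, that $2^{\ell+1}\leq2k$, and that $D$ has no independent set of size at least $(\delta/2)^{\ell+1}n$. Take $X,Y,c$ from Lemma \ref{lem:rect}. Let $X'$ be the set of $x\in X$ for which $H_{xy}\neq c$ for at most $2\varepsilon|Y|$ vertices $y\in Y$. Then $|X'|\geq|X|/2\geq\delta n/2$. By induction, $D[X']$ contains a $2^\ell$-system, which has at most $2k$ vertices.

Let $Y'$ be the set of $y\in Y$ such that $H_{xy}=c$ for every vertex $x$ of this system. Then $|Y'|\geq(1-4k\varepsilon)|Y|\geq\delta n/2$. So $D[Y']$ contains a $2^\ell$-system as well. Together, the two form a $2^{\ell+1}$-system, which completes the induction.

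Now take $\ell=\lfloor\log k\rfloor+1$, so that $k<2^\ell\leq2k$. Lemma \ref{lem:system} excludes a $2^\ell$-system. Hence there is an independent set of size at least $(\delta/2)^\ell n$, as required.
\end{proof}

To apply the theorem, we need the opposite estimate on independent sets.

\begin{lemma}\label{lem:cube}
Let $I$ be an independent set in a pointed digraph with $\nu\leq k$. There is an injective linear map $\pi$ from the span of $\{h_u:u\in I\}$ to $\mathbb{C}^k$, such that $\pi(h_u)\in\A^k$ for all $u\in I$. In particular, $|I|\leq4^k$.
\end{lemma}
\begin{proof}
The $e_u$ with $u\in I$ span a nonpositive subspace. By Lemma \ref{lem:inertia}, the $h_u$ span a space of dimension $j\leq k$. Let $\pi$ be the projection onto $j$ coordinates that determine the vectors of this space, followed by $k-j$ zeros.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $k\geq1$. Then $N_d(k)\leq4^k/\eta(k)$. Moreover, the rank and the chromatic number of a digraph with at most $k$ negative eigenvalues are at most $2^{O(\sqrt k\log^2(2k))}$.
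\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{thm:indep} and Lemma \ref{lem:cube}.

A Hermitian matrix of rank $r$ has a nonsingular principal submatrix of order $r$. By Lemma \ref{lem:inertia}, independent sets in the corresponding subdigraph have size at most $k$. So $r\leq k/\eta(k)$.

Twins may receive the same color, so for the last claim we may assume that $n\leq N_d(k)$. Repeatedly removing an independent set given by Theorem \ref{thm:indep} exhausts the vertices in at most $1+(\ln n)/\eta(k)$ steps.
\end{proof}

\section{The maximum order of a reduced digraph}\label{sec:digraphs}

\begin{theorem}\label{thm:digraphs}
There is a constant $c\geq23/12$ such that, for all sufficiently large $k$, the maximum order of a reduced digraph with $k$ negative eigenvalues is exactly $c\,4^k-5/3$.
\end{theorem}

We will show that $N_d(k)=4N_d(k-1)+2$ for large $k$. With four possible entries, averaging alone gives too weak a bound on $t$. The previous section provides a better one.

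\begin{lemma}\label{lem:quarter}
Let $k$ be sufficiently large, and let $D$ be a pointed digraph of order $N\geq4^k$ with $\nu(D)\leq k$. Then $t\leq N/4$.
\end{lemma}
\begin{proof}
Take an independent set $I$ with $|I|\geq\eta(k)4^k$, and let $\pi$ be as in Lemma \ref{lem:cube}. Split the $k$ coordinates into $12$ blocks whose sizes differ by at most one. The points $\pi(h_u)$, $u\in I$, are then the edges of a $12$-partite $12$-uniform hypergraph, whose vertices are the words over $\A$ on the separate blocks. Its number of vertices $M$ satisfies $4^{k/12}\leq M\leq48\cdot4^{k/12}$. It has at least $\eta(k)(M/48)^{12}=M^{12-o(1)}$ edges.

By Theorem \ref{thm:erdos}, we can choose two words on each block such that all $2^{12}$ combinations are edges. Since $\pi$ is linear and injective, there are thus a column $h$ and nonzero vectors $\zeta_1,\ldots,\zeta_{12}$ such that
\[h+\sum_{a\in J}\zeta_a\quad\text{is a column of $H$ for every }J\subseteq\{1,\ldots,12\}.\]
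Each $\zeta_a$ is a difference of two columns, so it has at least $t$ nonzero entries.

Any $r$ nonzero complex numbers have at least $r+1$ distinct subset sums. Indeed, we may rotate them so that no real part is zero, and changing the sign of one number only translates the set of sums. So we may assume that all real parts are positive, and then the partial sums are distinct. As $|\A|=4$, at most three of the $\zeta_a$ are nonzero in any one position. Hence $12t\leq3N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digraphs}]
Let $k$ be large and put $N'=N_d(k-1)$. Suppose that $D$ is a pointed digraph with $\nu(D)\leq k$ and order $N\geq4N'+3$. By Lemma \ref{lem:lower} we have $N\geq4^k$, so $t\leq N/4$.

By Lemma \ref{lem:min}, $D-T$ has at most $N'$ twin classes, each of size at most four. Call a class \textit{large} if it has at least three vertices, and let $s$ be the total number of vertices in the other classes. A class of size $j\leq2$ falls short of size four by at least $j$. Hence $N\leq4N'-s+t$, and
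\begin{equation}\label{eq:ts2}
t\geq s+3.
\end{equation}
Moreover, some class has four vertices, since otherwise $N\leq3N'+N/4$.

\medskip\noindent\textit{Claim 1. The vector $\zeta$ is constant on $T$, and $H_{xw}=H_{x'w}$ whenever $x,x'\in T$ and $w$ is in a large class.}

By Lemma \ref{lem:min}(iii), the columns in a class have the form $h+\gamma_w\zeta$ with distinct numbers $\gamma_w$. As $w$ runs through a class of size four, the map $H_{xw}\mapsto H_{x'w}$ is therefore an affine bijection of $\A$ with slope $\zeta_{x'}/\zeta_x$. Such a bijection preserves $\{i,-i\}$, the only pair at maximum distance, so it is plus or minus the identity. It is the identity because $-1\notin\A$. Thus $\zeta$ is constant on $T$, and we scale $z$ so that this constant is $1$.

It follows that $H_{x'w}-H_{xw}$ is constant on every class. A nonzero number is a difference of two elements of $\A$ in at most two ways. So on a large class the constant is zero, which proves the claim.

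\medskip\noindent\textit{Claim 2. There are $x,x'\in T$ such that $h_x-h_{x'}$ is not a multiple of $\zeta$.}

Suppose that $h_x-h_{x'}=\gamma\zeta$ with $x\neq x'$. Comparing the entries at $x$ and $x'$ gives $\gamma=-H_{xx'}=\overline{H_{xx'}}$. Since $\gamma\neq0$, we have $\gamma=\pm i$. This cannot hold for all pairs among three vertices, because a sum of two numbers $\pm i$ is never $\pm i$. As $t\geq3$, the claim follows.

\medskip
Take such $x,x'$ and put $y=e_x-e_{x'}$. Then $y^*Hz=\zeta_x-\zeta_{x'}=0$. So $y$ and $z$ span a nonpositive subspace $U$ with $\dim HU=2$. Let $B$ consist of $o$ and the vertices of the large classes. By Claim 1, the vectors in $HU$ vanish on $B$. Lemma \ref{lem:inertia} gives $\nu(D[B])\leq k-2$, so $D[B]$ has at most $N_d(k-2)$ twin classes.

Two different large classes do not merge in $D[B]$. Indeed, each of them takes at least three of the four possible values in row $x$. So we can choose $w$ in one and $w'$ in the other with $H_{xw}=H_{xw'}$, and by Claim 1 their columns agree on all of $T$. If these columns also agreed on $B$, then $d(w,w')\leq s<t$, contrary to Lemma \ref{lem:min}(i).

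There are thus at most $N_d(k-2)$ large classes. By \eqref{eq:ts2} and Lemma \ref{lem:lower},
\[N\leq4N_d(k-2)+s+t\leq N'+2t\leq N'+N/2.\]
This contradicts $N\geq4N'+3$.

Together with Lemma \ref{lem:lower}, this shows that the sequence $(N_d(k)+2/3)/4^k$ is nondecreasing and eventually constant. Its final value $c$ is at least its value for $k=1$, which is at least $23/12$. Since $N_d(k)>N_d(k-1)$, the extremal digraphs have exactly $k$ negative eigenvalues. Removing $o$ gives the stated order.
\end{proof}

\section{Closing remarks regarding spectral determination}

Wissing and van Dam \cite{WvD} showed that connected, cospectral digraphs of rank $4$ with one negative eigenvalue are always switching equivalent. For large $k$ the situation is the opposite. The order of the reduced digraphs governs the number of digraphs, whereas the much smaller rank governs the number of spectra.

\begin{theorem}\label{thm:rare}
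Fix a sufficiently large $k$. Among the isomorphism classes of digraphs of order $n$ with exactly $k$ negative eigenvalues, the proportion that is WHDS is $O(n^{-4^k/5})$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Put $N=N_d(k)\geq4^k$. Constants may depend on $k$. Each digraph under consideration arises from one of finitely many pointed digraphs by replacing the vertices with classes of twins, where the class of $o$ may be empty. So there are $\Theta(n^{N-1})$ of them.

By Corollary \ref{cor:rank}, their ranks are at most some $\rho=2^{o(k)}$. The nonzero eigenvalues are the roots of a monic integer polynomial of degree at most $\rho$, and they are at most $n$ in absolute value. Hence there are $O(n^{\rho^2})$ spectra.

It remains to bound the size of a switching class. Group the nonzero columns of $H$ into $m$ sets of proportional columns. The factors of proportionality lie in $\{\pm1,\pm i\}$. After conjugation by a diagonal matrix with such entries, the columns in each set are therefore equal. Up to isomorphism and transposition, a member of the switching class is then determined by the number of vertices in each set that receive each of the four phases. If $f$ combinations of a set and a phase are used, then the member has $f$ distinct nonzero columns. So $f\leq N$, and also $f\leq4m$. There are $O(1)$ choices for the combinations. As the sizes of the sets are fixed, there are $O(n^{f-m})=O(n^{3N/4})$ choices for the numbers.

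Thus $O(n^{\rho^2+3N/4})$ of the digraphs are WHDS. For large $k$, we have $\rho^2+1-N/4\leq-4^k/5$.
\end{proof}

The same count applies to graphs. For large fixed $k$, there are $\Theta(n^{2^{k+1}-2})$ graphs of order $n$ with $k$ negative eigenvalues, and they have only $O(n^{\rho^2})$ spectra. So almost none of them is determined by its adjacency spectrum.

We end with the simplest graphs with one negative eigenvalue. The following was conjectured by Mohar \cite{Mohar}, and is restated in \cite{WvD}.

\begin{proposition}\label{prop:mohar}
Only finitely many complete bipartite graphs $K_{m,n}$ are WHDS.
\end{proposition}

We use Duke's theorem \cite{Duke}, as extended to all discriminants by Clozel and Ullmo \cite{CU}. To a primitive, reduced, positive definite integer form $Ax^2+2Bxy+Cy^2$ with $AC-B^2=P$, associate the point $\tau=(-B+i\sqrt P)/A$. The theorem states that as $P\to\infty$, these points become equidistributed in the standard fundamental domain of $\mathrm{SL}_2(\mathbb{Z})$ with respect to hyperbolic area. In particular, a given nonempty open subset of the domain contains such a point for every sufficiently large $P$.

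\begin{proof}[Proof of Proposition \ref{prop:mohar}]
Consider the open subset
\[\Omega=\left\{\tau:\ -\tfrac12<\re\tau<0,\quad|\tau|>1,\quad1+|\tau|^2+\re\tau<2\im\tau\right\}\]
of the fundamental domain. It is nonempty, because at the corner $e^{2\pi i/3}$ the last inequality reads $3/2<\sqrt3$. If $P=mn$ is large, there is thus a form with $\tau\in\Omega$. As $|\tau|^2=C/A$, it satisfies $0<2B<A<C$ and $A+C-B<2\sqrt P$. The positive integers $a=A-B$, $b=C-B$ and $c=B$ therefore satisfy
\[ab+bc+ca=AC-B^2=mn,\qquad a+b+c<2\sqrt{mn}\leq m+n.\]
Replace the vertices of the directed triangle by $a$, $b$ and $c$ twins, and add isolated vertices to reach order $m+n$. As observed in \cite{Mohar}, this digraph has rank $2$ and nonzero eigenvalues $\pm\sqrt{ab+bc+ca}$. So it is cospectral to $K_{m,n}$. The two are not switching equivalent, since only one of the underlying graphs contains a triangle.
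\end{proof}

Two questions remain open. The first is whether $c=23/12$ in Theorem \ref{thm:digraphs}. The second is the true growth of the rank. The complement of the line graph of $K_{k+1}$ has $k$ negative eigenvalues and rank $\binom{k+1}2$ for $k\geq3$, which leaves a wide gap to the bound of Corollary \ref{cor:rank}.

{\small
\begin{thebibliography}{99}
\bibitem{AEKPT} S. Akbari, C. Elphick, H. Kumar, S. Pragada and Q. Tang. A new conjecture on the inertia of graphs. arXiv:2508.01163.
\bibitem{CU} L. Clozel and E. Ullmo. \'Equidistribution des points de Hecke. In \textit{Contributions to Automorphic Forms, Geometry, and Number Theory}, Johns Hopkins University Press, 2004, 193--254.
\bibitem{vDH} E. R. van Dam and W. H. Haemers. Which graphs are determined by their spectrum? \textit{Linear Algebra Appl.} 373 (2003), 241--272.
\bibitem{Duke} W. Duke. Hyperbolic distribution problems and half-integral weight Maass forms. \textit{Invent. Math.} 92 (1988), 73--90.
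\bibitem{Erd} P. Erd\H{o}s. On extremal problems of graphs and generalized graphs. \textit{Israel J. Math.} 2 (1964), 183--190.
\bibitem{EH} P. Erd\H{o}s and A. Hajnal. Ramsey-type theorems. \textit{Discrete Appl. Math.} 25 (1989), 37--52.
\bibitem{GM} K. Guo and B. Mohar. Hermitian adjacency matrix of digraphs and mixed graphs. \textit{J. Graph Theory} 85 (2017), 217--248.
\bibitem{KL} A. Kotlov and L. Lov\'asz. The rank and size of graphs. \textit{J. Graph Theory} 23 (1996), 185--189.
\bibitem{KK} I. Koval and M. Kwan. Exponentially many graphs are determined by their spectrum. arXiv:2309.09788.
\bibitem{LL} J. Liu and X. Li. Hermitian-adjacency matrices and Hermitian energies of mixed graphs. \textit{Linear Algebra Appl.} 466 (2015), 182--207.
\bibitem{Lov} S. Lovett. Communication is bounded by root of rank. \textit{J. ACM} 63 (2016), Article 1.
\bibitem{Moh} A. Mohammadian. Real symmetric matrices and their negative eigenvalues. \textit{Linear Algebra Appl.} 640 (2022), 6--11.
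\bibitem{Mohar} B. Mohar. Hermitian adjacency spectrum and switching equivalence of mixed graphs. \textit{Linear Algebra Appl.} 489 (2016), 324--340.
\bibitem{Plo} M. Plotkin. Binary codes with specified minimum distance. \textit{IRE Trans. Inform. Theory} 6 (1960), 445--450.
\bibitem{Rot} T. Rothvoss. A direct proof for Lovett's bound on the communication complexity of low rank matrices. arXiv:1409.6366.
\bibitem{ST} B. Sudakov and I. Tomon. Matrix discrepancy and the log-rank conjecture. arXiv:2311.18524.
\bibitem{Tor} A. Torga\v{s}ev. On graphs with a fixed number of negative eigenvalues. \textit{Discrete Math.} 57 (1985), 311--317.
\bibitem{WYL} Y. Wang, B.-J. Yuan and S.-D. Li. Mixed graphs with $H$-rank 3. \textit{Linear Algebra Appl.} 524 (2017), 22--34.
\bibitem{WvD} P. Wissing and E. R. van Dam. The negative tetrahedron and the first infinite family of connected digraphs that are strongly determined by the Hermitian spectrum. arXiv:1903.09531.
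\bibitem{Xiang} Z. Xiang. Almost all graphs are determined by their generalized spectrum. arXiv:2610.11047.
\end{thebibliography}}

\end{document}
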